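# Global Multi-Dimensional Stability of Buckley–Leverett Fronts Travelling through Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider immiscible two-phase flow in a homogeneous porous medium in two or more spatial dimensions. We show that planar displacement fronts are asymptotically stable under arbitrarily large finite-energy perturbations with values between the end states, provided that an explicit inequality holds. This inequality does not involve the capillary pressure. It reduces to Hagoort's mobility criterion for weak fronts and for complementary relative permeabilities, and it holds for quadratic relative permeabilities up to viscosity ratio $4/3$. The proof uses a pointwise phase variable, in which the indefinite part of the coupling to Darcy's law can be absorbed after removing an exact derivative.

## 1. Introduction

Whether one fluid can sweep another out of a porous rock depends on the fate of the front that separates them. In this paper we study this question for the Buckley–Leverett system [3, 4]

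$$
s_t+\nabla\cdot\big(f(s)v\big)=\nabla\cdot\big(D(s)\nabla s\big),\qquad v=-\lambda(s)\nabla p,\qquad \nabla\cdot v=0. \tag{1.1}
$$

Here $s$ is the saturation of the injected fluid, $v$ is the total velocity and $p$ is the pressure. The functions $f$, $\lambda$ and $D$ are the fractional flow, the total mobility and the capillary diffusivity. We are interested in solutions that start at a finite distance from a planar front

$$
s=S(x_1-ct),\qquad v=Ue_1,\qquad S(\mp\infty)=s_\mp,\qquad s_->s_+. \tag{1.2}
$$

Our results allow for gravity in the direction of the flow. We omit it in this introduction and take $U>0$ and $f'>0$.

### Existence of Planar Fronts

Substituting (1.2) into (1.1) and integrating once gives

$$
D(S)S'=-F(S),\qquad F(s)=c(s-s_+)-U\big(f(s)-f(s_+)\big),
$$

where $c$ is fixed by $F(s_-)=0$. A front exists precisely when $F>0$ on $(s_+,s_-)$. The mobility plays no role here, since the velocity is constant in any one-dimensional flow. In higher dimensions a deformation of the front changes the velocity everywhere. This nonlocal feedback is the source of viscous fingering, and it destroys both the comparison principle and the $L^1$-contraction of the scalar equation.

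### Stability of Travelling Fronts

**Linear Theory.** The sharp interface analysis of Saffman and Taylor [21] was adapted to Buckley–Leverett fronts by Hagoort [11]; see also Chorin [6]. A deformation with small wave number $k$ is predicted to grow at the rate

$$
c\,\frac{\lambda(s_-)-\lambda(s_+)}{\lambda(s_-)+\lambda(s_+)}\,|k|+o(|k|). \tag{1.3}
$$

This leads to Hagoort's criterion $\lambda(s_-)<\lambda(s_+)$ for stability. The linearization with capillarity has been studied through expansions and numerical computations by Yortsos and Hickernell [24], Riaz and Tchelepi [20], and Spayd, Shearer and Hu [22], among others.

**Nonlinear Theory.** If the velocity is prescribed to be $Ue_1$, then (1.1) is a scalar viscous conservation law. Its fronts are well understood, both in one dimension [18] and in several [10, 12, 14]. At the opposite extreme lies the Muskat problem, which has a sharp interface between two pure fluids. There flat interfaces are known to be stable under suitably small perturbations; see e.g. [7].

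For the coupled system (1.1) there is an extensive existence theory [1, 5]. As far as we know, however, the nonlinear stability of (1.2) has remained open for non-constant mobility, even for small perturbations of weak fronts. We prove it here for large perturbations, for a class of fronts that includes all sufficiently weak genuinely nonlinear fronts that satisfy Hagoort's criterion in its infinitesimal form $\lambda'<0$.

**A Pointwise Phase.** Multi-dimensional stability proofs often split the solution into a modulated wave $S(x_1-\theta(y,t))$ and a small remainder [8, 13, 15]. We instead let the phase depend on all variables. In the co-moving frame we write $s=S(x_1-\phi)$, so that no remainder is left. With $w=v-Ue_1$, the first equation in (1.1) becomes

$$
s_t+\nabla\cdot\big(f(s)w\big)=\nabla\cdot\big(F(s)\nabla\phi\big).
$$

Multiplying by $\phi$ formally gives

$$
\frac{d}{dt}\mathcal E=-\int F(s)|\nabla\phi|^2+\int f(s)\,w_1 \tag{1.4}
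$$

for a non-negative energy $\mathcal E$.

**The Darcy Term.** The last term in (1.4) has no sign. Write $q=U/\lambda$ and split $f=\alpha q+g+\text{const}$, choosing the constants so that $g(s_\pm)=0$. Hagoort's criterion says exactly that $\alpha>0$. By Darcy's law, the part $\alpha q$ contributes $-\alpha\int|w|^2/\lambda$.

The part $g$ is more dangerous. It appears to be of size $\|\phi\|\,\|w\|$, whereas the dissipation only controls $\nabla\phi$. However, if $X$ denotes the inverse of $S$, then

$$
g(s)e_1=g(s)\nabla\phi+\nabla\int^s g(r)X'(r)\,dr .
$$

The exact derivative is orthogonal to the incompressible field $w$. We are left with

$$
\frac{d}{dt}\mathcal E=-\int\Big[F(s)|\nabla\phi|^2-g(s)\,w\cdot\nabla\phi+\frac{\alpha}{\lambda(s)}|w|^2\Big]. \tag{1.5}
$$

The integrand is positive definite whenever $\lambda g^2<4\alpha F$. No smallness has been used.

Several of these ingredients have precedents. The energy $\mathcal E$ is a squared distance between level sets, in the spirit of Brenier's $L^2$ formulation of scalar conservation laws [2]. Inverting the profile to obtain a phase is familiar from the Allen–Cahn equation [9]. Balances between a first moment and the Darcy dissipation are used by Otto [19], Menon and Otto [17] and Székelyhidi [23] to bound mixing zones. Extracting an exact derivative from the critical term of a phase equation is also a known device; Hoffman, Hupkes and Van Vleck [13] use it for lattice waves. Our contribution is the identity (1.5) and its consequences.

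### Overview

In §2 we state our hypotheses and results. In §3 we introduce a regularized phase, which is used in §4 to establish (1.5) for all weak solutions of finite energy. The theorems are proved in §5. In §6 we verify our hypotheses for three classes of fronts, and in §7 we discuss what remains open.

## 2. Main Results

Fix $d\ge2$ and write $x=(x_1,y)\in\Omega=\mathbb R\times Y$. Here either $Y=\mathbb R^{d-1}$ (the *whole space*) or $Y$ is a flat torus of dimension $d-1$ and arbitrary size (a *channel*). Unlabelled integrals are taken over $\Omega$, and $\|\cdot\|$ denotes the norm of $L^2(\Omega)$. We consider the system

$$
s_t+\nabla\cdot\big(f(s)v+h(s)e_1\big)=\nabla\cdot\big(D(s)\nabla s\big),\qquad v=-\lambda(s)\big(\nabla p-\varrho(s)e_1\big),\qquad\nabla\cdot v=0, \tag{2.1}
$$

in which $h$ and $\varrho$ account for gravity [4]. Fix $U\in\mathbb R$ and $s_+<s_-$. We write $I=[s_+,s_-]$ and $[\psi]=\psi(s_-)-\psi(s_+)$.

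**(Hf)** The functions $f,h,\lambda,\varrho$ belong to $C^2(I)$, and $\lambda>0$ on $I$.

**(HD)** The function $D$ belongs to $C^2(I)$, and $D>0$ on $I$.

We set $c=[Uf+h]/(s_--s_+)$ and introduce

$$
F(s)=c(s-s_+)-(Uf+h)(s)+(Uf+h)(s_+),\qquad q(s)=\frac{U}{\lambda(s)}-\varrho(s).
$$

**(HF)** We have $F>0$ on $(s_+,s_-)$.

The front is called *non-characteristic* if $F'(s_\pm)\neq0$. We do not assume this unless it is stated. With $r_0=\frac12(s_++s_-)$, define

$$
X(r)=-\int_{r_0}^r\frac{D(\rho)}{F(\rho)}\,d\rho .
$$

Since $F$ is Lipschitz and vanishes at $s_\pm$, this is a decreasing bijection from $(s_+,s_-)$ onto $\mathbb R$. Its inverse $S$ is the front profile, which satisfies $D(S)S'=-F(S)$. Our stability condition does not involve $D$.

**(HS)** We have $[f]\,[q]>0$. In addition, upon writing

$$
\alpha=\frac{[f]}{[q]},\qquad g(s)=f(s)-f(s_+)-\alpha\big(q(s)-q(s_+)\big),
$$

there is $\kappa\in[0,1)$ such that

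$$
\lambda(s)\,g(s)^2\le4\kappa^2\alpha F(s),\qquad s\in I. \tag{2.2}
$$

From now on we work in the frame that moves with speed $c$, and we write $S=S(x_1)$ and $w=v-Ue_1$. The system (2.1) becomes

$$
s_t=\nabla\cdot\big(J-f(s)w\big),\qquad J=D(s)\nabla s+F(s)e_1,\qquad \frac{w}{\lambda(s)}+q(s)e_1=-\nabla p,\qquad\nabla\cdot w=0. \tag{2.3}
$$

In terms of $z=s-S$ we have

$$
J=D(s)\nabla z+\Big[\big(D(s)-D(S)\big)S'+F(s)-F(S)\Big]e_1, \tag{2.4}
$$

and the expression in square brackets is bounded by $C|z|$.

Let $\mathcal V$ be the space of divergence-free fields in $L^2(\Omega;\mathbb R^d)$. These fields are orthogonal to the gradients of functions in $H^1(\Omega)$. Suppose that $s$ takes values in $I$ and that $z\in L^2$. Since $q(S)e_1$ is a gradient, we interpret Darcy's law as the requirement that $w\in\mathcal V$ and

$$
\int\Big(\frac{w}{\lambda(s)}+\big(q(s)-q(S)\big)e_1\Big)\cdot\tilde w=0\qquad\text{for all }\tilde w\in\mathcal V. \tag{2.5}
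$$

By the Lax–Milgram lemma there is a unique solution $w=\mathcal W[s]$, and it satisfies $\|w\|\le C\|z\|$.

A *weak solution* is a function $s:[0,\infty)\times\Omega\to I$ for which

$$
z\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\qquad\text{for all }T>0,
$$

and for which the first equation in (2.3) holds in $H^{-1}$ with $w=\mathcal W[s]$. In particular, $z$ is continuous in time with values in $L^2$.

**Proposition 2.1.** *Assume (Hf), (HD) and (HF). For every $s_0:\Omega\to I$ with $s_0-S\in L^2$ there is a weak solution with $s(0)=s_0$.*

We do not need uniqueness, since our results apply to every weak solution. The energy and the dissipation are given by

$$
\mathcal E(s)=\int e(x_1,s),\qquad e(x_1,s)=\int_{S(x_1)}^{s}\big(x_1-X(r)\big)\,dr\ge0,
$$

$$
\mathcal D=\int\Big(\frac{|J|^2}{F(s)}+\frac{\alpha|w|^2}{\lambda(s)}\Big).
$$

Note that $J=0$ almost everywhere on the set where $s\in\{s_\pm\}$. All quotients by $F(s)$ are set to zero on that set.

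The condition $\mathcal E(s_0)<\infty$ places no restriction on the size or shape of the perturbation. For example, $s_0=S(x_1-\theta(y))$ has energy $\frac12(s_--s_+)\|\theta\|^2_{L^2(Y)}$. For a non-characteristic front, every measurable $s_0:\Omega\to I$ that equals $S$ outside a bounded set has finite energy. This includes data with long fingers and detached drops.

**Theorem 2.2.** *Assume (Hf), (HD), (HF) and (HS). Every weak solution with $\mathcal E(s_0)<\infty$ satisfies*

$$
\mathcal E\big(s(t)\big)+(1-\kappa)\int_0^t\mathcal D\,d\tau\le\mathcal E(s_0),\qquad t\ge0. \tag{2.6}
$$

*In particular, $\|s(t)-S\|^2\le C\mathcal E(s_0)$ for all $t\geq 0$, with $C$ independent of the solution.*

**Theorem 2.3.** *In the setting of Theorem 2.2, the following hold as $t\to\infty$.*

*(i) In the whole space, $\|s(t)-S\|_{L^p}\to0$ for every $2<p<\infty$.*

*(ii) In a channel, $\|s(t)-S(\cdot-a)\|_{L^p}\to0$ for every $1\le p<\infty$, where*

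$$
a=\frac{1}{(s_--s_+)|Y|}\int(s_0-S).
$$

Our final two results are uniform in the capillarity. Let $\bar s$ be the sharp front, equal to $s_-$ for $x_1<0$ and to $s_+$ for $x_1>0$. We measure the extent of the mixing zone by

$$
\mathcal M(s)=\int|x_1|\,|s-\bar s|=\int x_1(s-\bar s).
$$

**Theorem 2.4.** *Assume (Hf), (HD), (HF) and (HS), and consider a non-characteristic front in a channel. There is a constant $C_F$, depending only on $F$, such that every weak solution satisfies*

$$
\mathcal M\big(s(t)\big)^{1/2}\le\mathcal M(s_0)^{1/2}+C_F\,|Y|^{1/2}\max_I D,\qquad t\ge0.
$$

For the last result we drop (HD) and let $D\ge0$ be any continuous function. Write $\Psi(s)=\int_{s_+}^sD$. A *distributional solution* is a function $s$ with values in $I$ and $s-\bar s\in L^\infty(0,T;L^1)$ for all $T$, such that

$$
\int\big(s(t)-s_0\big)\psi=\int_0^t\!\!\int\Big[\big(f(s)w-F(s)e_1\big)\cdot\nabla\psi+\Psi(s)\Delta\psi\Big]d\tau \tag{2.7}
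$$

for all $t\ge0$ and $\psi\in C_c^\infty(\Omega)$. Here $w\in\mathcal V$ solves (2.5) with $S$ replaced by $\bar s$.

**Theorem 2.5.** *Assume (Hf), (HF) and (HS). In a channel, every distributional solution satisfies*

$$
\mathcal M\big(s(t)\big)+(1-\kappa)\int_0^t\!\!\int\Big(F(s)+\frac{\alpha|w|^2}{\lambda(s)}\Big)d\tau\le\mathcal M(s_0)+t\,|Y|\,\Psi(s_-).
$$

*If $D\equiv0$, the same inequality holds without the last term, both in a channel and in the whole space. In that case $s\equiv\bar s$ is the only distributional solution with $s_0=\bar s$.*

No entropy condition is imposed in this uniqueness statement.

## 3. Coordinate System

Throughout §3 and §4 we assume (Hf), (HD) and (HF). The phase $\phi=x_1-X(s)$ satisfies $F(s)\nabla\phi=J$, but it is infinite where $s=s_\pm$. We replace it by an approximation that vanishes identically on the front. This avoids errors proportional to the area of the front, which is infinite in the whole space.

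For $0<\delta\le1$, define

$$
X_\delta(r)=-\int_{r_0}^r\frac{D}{F+\delta},\qquad\omega_\delta=\frac{F}{F+\delta},
$$

together with

$$
\phi_\delta=X_\delta(S)-X_\delta(s),\qquad e_\delta(x_1,s)=\int_S^s\big(X_\delta(S)-X_\delta(r)\big)\,dr .
$$

We write $\mathcal E_\delta(s)=\int e_\delta(x_1,s)$ and note that $\partial_se_\delta=\phi_\delta$. If $z\in H^1$, then $\phi_\delta\in H^1$. Since $\partial_1X_\delta(S)=\omega_\delta(S)$, we have

$$
\nabla\phi_\delta=\frac{J}{F(s)+\delta}+\gamma_\delta e_1,\qquad\gamma_\delta=\omega_\delta(S)-\omega_\delta(s)=\frac{\delta\big(F(S)-F(s)\big)}{\big(F(s)+\delta\big)\big(F(S)+\delta\big)}. \tag{3.1}
$$

The following result shows that the error $\gamma_\delta$ is controlled by the energy.

**Lemma 3.1.** *There is $C>0$, independent of $\delta$, such that for all $x_1\in\mathbb R$ and $s\in I$ we have*

$$
(s-S)^2\le Ce_\delta,\qquad\big(F(s)+\delta\big)\gamma_\delta^2\le Ce_\delta. \tag{3.2}
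$$

*As $\delta\downarrow0$, we have $e_\delta\uparrow e$ and $(F(s)+\delta)\gamma_\delta^2\to0$ pointwise.*

*Proof.* Exchanging the order of integration gives

$$
e_\delta=\int_S^s\frac{(s-r)D(r)}{F(r)+\delta}\,dr,\qquad e=\int_S^s\frac{(s-r)D(r)}{F(r)}\,dr. \tag{3.3}
$$

This proves the first bound and the monotone convergence.

Write $A=F(S)>0$, $B=F(s)$ and $m=\max\{A,B\}$. By (3.1),

$$
(B+\delta)\gamma_\delta^2=\frac{\delta^2(A-B)^2}{(B+\delta)(A+\delta)^2}\le\min\Big\{\frac{(A-B)^2}{m+\delta},\ \frac{\delta(A-B)^2}{A^2}\Big\}.
$$

The second term in the minimum gives the pointwise limit.

Let $L$ be the Lipschitz constant of $F$, so that $|s-S|\ge|A-B|/L$. For $r$ between $S$ and $s$ with $|s-r|\le|A-B|/L$, we have $F(r)\le B+|A-B|\le2m$. Restricting the integral in (3.3) to these $r$ yields

$$
e_\delta\ge\frac{\min D}{4L^2}\,\frac{(A-B)^2}{m+\delta},
$$

which proves the second bound. ∎

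We also need to express $\mathcal E$ and $\mathcal M$ in terms of level sets. For a measurable set $B\subset\mathbb R$ and $b\in\mathbb R$, write

$$
m_b(B)=\int_{B\triangle(-\infty,b)}|\xi-b|\,d\xi .
$$

Let $B_{r,y}=\{x_1:s(x_1,y)>r\}$. Since $S(x_1)>r$ if and only if $x_1<X(r)$, Tonelli's theorem gives

$$
\mathcal E(s)=\int_I\!\int_Ym_{X(r)}(B_{r,y})\,dy\,dr,\qquad\mathcal M(s)=\int_I\!\int_Ym_0(B_{r,y})\,dy\,dr. \tag{3.4}
$$

**Lemma 3.2.** *Consider a channel and a measurable function $s:\Omega\to I$.*

*(i) With $I_R=\{r:|X(r)|>R/2\}$, we have*

$$
\int_{|x_1|>R}|s-S|\le\frac{2}{R}\,\mathcal E(s)+2\big(|Y|\,|I_R|\,\mathcal E(s)\big)^{1/2}.
$$

*(ii) If $X\in L^2(I)$, then $\mathcal E(s)$ and $\mathcal M(s)$ are finite simultaneously, and in that case*

$$
\big|\mathcal E(s)^{1/2}-\mathcal M(s)^{1/2}\big|\le\big(|Y|/2\big)^{1/2}\|X\|_{L^2(I)} .
$$

*Proof.* (i) Let $A_{r,y}=B_{r,y}\triangle(-\infty,X(r))$, so that $|s-S|=\int_I\mathbf 1_{A_{r,y}}(x_1)\,dr$. If $r\notin I_R$ and $|x_1|>R$, then $|x_1-X(r)|\ge R/2$. These levels therefore contribute at most $2\mathcal E/R$. For the levels in $I_R$, use the elementary bound $|A_{r,y}|^2\le4m_{X(r)}(B_{r,y})$ and the Cauchy–Schwarz inequality.

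(ii) Suppose that $m_0(B)<\infty$ and set $\mu=\int(\mathbf 1_B-\mathbf 1_{(-\infty,0)})\,d\xi$. Then $\mu^2\le2m_0(B)$ and

$$
m_b(B)=m_0(B)-b\mu+\tfrac12b^2\le\big(m_0(B)^{1/2}+|b|/\sqrt2\big)^2 .
$$

By translation, the same inequality holds with the roles of $0$ and $b$ exchanged. Now apply (3.4) and the triangle inequality in $L^2(I\times Y)$. ∎

## 4. The Energy Identity

Our first result removes the exact derivative discussed in the introduction. We apply it twice, with $\psi=f$ and with $\psi=g$.

**Lemma 4.1.** *Let $\psi\in C^1(I)$ and $w\in\mathcal V$, and let $s:\Omega\to I$ satisfy $z\in H^1$. Then*

$$
\int\psi(s)\,w\cdot\nabla\phi_\delta=\int\omega_\delta(S)\big(\psi(s)-\psi(S)\big)w_1. \tag{4.1}
$$

*Proof.* Let $G\in C^2(I)$ satisfy $G'=\psi X_\delta'$. Then $\nabla G(S)=\psi(S)\omega_\delta(S)e_1$, and hence

$$
\psi(s)\nabla\phi_\delta=\omega_\delta(S)\big(\psi(s)-\psi(S)\big)e_1+\nabla\big(G(S)-G(s)\big).
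$$

The function $G(S)-G(s)$ belongs to $H^1$, so its gradient is orthogonal to $w$. ∎

**Lemma 4.2.** *Every weak solution with $\mathcal E(s_0)<\infty$ satisfies*

$$
\mathcal E\big(s(t)\big)+\int_0^t\!\!\int\frac{|J|^2}{F(s)}\,d\tau=\mathcal E(s_0)+\int_0^t\!\!\int\big(f(s)-f(S)\big)w_1\,d\tau \tag{4.2}
$$

*for all $t\ge0$, and all terms are finite.*

*Proof.* For fixed $\delta$, the function $t\mapsto\mathcal E_\delta(s(t))$ is absolutely continuous with derivative $\langle z_t,\phi_\delta\rangle$. This follows by mollifying $z$ in time. Indeed, mollification preserves the constraint $S+z\in I$, and the map $z\mapsto\phi_\delta$ is continuous on the corresponding subset of $L^2(0,T;H^1)$.

Using (2.3), (3.1) and (4.1) with $\psi=f$, we obtain

$$
\frac{d}{dt}\mathcal E_\delta+\int\frac{|J|^2}{F(s)+\delta}=-\int\gamma_\delta J_1+\int\omega_\delta(S)\big(f(s)-f(S)\big)w_1. \tag{4.3}
$$

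By (3.2), the last integral is at most $C\|z\|^2\le C\mathcal E_\delta$. In addition,

$$
\int|\gamma_\delta J_1|\le\Big(\int\frac{|J|^2}{F(s)+\delta}\Big)^{1/2}\Big(\int\big(F(s)+\delta\big)\gamma_\delta^2\Big)^{1/2}\le\frac12\int\frac{|J|^2}{F(s)+\delta}+C\mathcal E_\delta. \tag{4.4}
$$

These constants do not depend on $\delta$. Since $\mathcal E_\delta(s_0)\le\mathcal E(s_0)$, Gronwall's inequality and monotone convergence give

$$
\mathcal E\big(s(t)\big)+\frac12\int_0^t\!\!\int\frac{|J|^2}{F(s)}\,d\tau\le e^{Ct}\mathcal E(s_0).
$$

In particular, $e(x_1,s)$ is integrable over $(0,t)\times\Omega$. By Lemma 3.1 and dominated convergence,

$$
\int_0^t\!\!\int\big(F(s)+\delta\big)\gamma_\delta^2\,d\tau\to0\qquad\text{as }\delta\downarrow0. \tag{4.5}
$$

We now integrate (4.3) in time and let $\delta\downarrow0$. The left side converges by monotone convergence. The first term on the right vanishes by (4.5) and the first inequality in (4.4). The second term converges by dominated convergence, since $\omega_\delta(S)\uparrow1$. ∎

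We can now give the rigorous form of (1.5).

**Proposition 4.3.** *Assume also (HS). Every weak solution with $\mathcal E(s_0)<\infty$ satisfies*

$$
\mathcal E\big(s(t)\big)+\int_0^t\!\!\int\Big[\frac{|J|^2}{F(s)}-\frac{g(s)}{F(s)}\,J\cdot w+\frac{\alpha|w|^2}{\lambda(s)}\Big]d\tau=\mathcal E(s_0). \tag{4.6}
$$

*Proof.* By the definition of $g$,

$$
f(s)-f(S)=\alpha\big(q(s)-q(S)\big)+g(s)-g(S).
$$

Taking $\tilde w=w$ in (2.5) gives

$$
\int\big(q(s)-q(S)\big)w_1=-\int\frac{|w|^2}{\lambda(s)}. \tag{4.7}
$$

Next, (4.1) with $\psi=g$ and (3.1) show that

$$
\int\omega_\delta(S)\big(g(s)-g(S)\big)w_1=\int\frac{g(s)\,J\cdot w}{F(s)+\delta}+\int g(s)\gamma_\delta w_1 .
$$

We integrate in time and let $\delta\downarrow0$. By (2.2) we have $|g|\le C\sqrt F$. The last term therefore tends to zero by (4.5). The first integrand on the right is dominated by $C|J||w|/\sqrt{F(s)}$, which is integrable by Lemma 4.2. We conclude that

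$$
\int_0^t\!\!\int\big(g(s)-g(S)\big)w_1\,d\tau=\int_0^t\!\!\int\frac{g(s)}{F(s)}\,J\cdot w\,d\tau. \tag{4.8}
$$

Substituting (4.7) and (4.8) into (4.2) completes the proof. ∎

## 5. Proof of Main Results

*Proof of Proposition 2.1.* Fix $\epsilon>0$ and a spatial mollifier $\rho_\epsilon$, and set $s^\epsilon(t)=s_0$ for $t\le0$. On successive time intervals of length $\epsilon$, solve the first equation in (2.3) with $w$ replaced by the known field

$$
w^\epsilon(t)=\rho_\epsilon*\mathcal W\big[s^\epsilon(t-\epsilon)\big].
$$

This field is bounded, smooth in space and divergence-free. We thus have a scalar, uniformly parabolic equation for which the constants $s_\pm$ are solutions. The classical theory of such equations [16, Ch. V] provides a solution with values in $I$ and with $z^\epsilon=s^\epsilon-S$ in $L^2(0,T;H^1)$.

Testing with $z^\epsilon$ and using (2.4) gives

$$
\frac{d}{dt}\|z^\epsilon\|^2+(\min D)\|\nabla z^\epsilon\|^2\le C\big(\|z^\epsilon(t)\|^2+\|z^\epsilon(t-\epsilon)\|^2\big).
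$$

Hence $z^\epsilon$ is bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$ for every $T$. By the Aubin–Lions lemma, along a subsequence both $s^\epsilon$ and $s^\epsilon(\cdot-\epsilon)$ converge almost everywhere to a function $s$ with values in $I$. We may also assume that $z^\epsilon$, $\nabla z^\epsilon$ and $\mathcal W[s^\epsilon(\cdot-\epsilon)]$ converge weakly in $L^2((0,T)\times\Omega)$.

Every term in (2.4) and (2.5), as well as $f(s^\epsilon)w^\epsilon$, is a weakly convergent factor multiplied by a bounded factor that converges almost everywhere. We may therefore pass to the limit, and $s$ is a weak solution. ∎

*Proof of Theorem 2.2.* By (2.2),

$$
\Big|\frac{g}{F}\,J\cdot w\Big|\le2\kappa\,\frac{|J|}{\sqrt F}\,\sqrt{\frac{\alpha}{\lambda}}\,|w|\le\kappa\Big(\frac{|J|^2}{F}+\frac{\alpha|w|^2}{\lambda}\Big).
$$

Thus (2.6) follows from (4.6). The $L^2$ bound follows from Lemma 3.1. ∎

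*Proof of Theorem 2.3.* Constants may now depend on $\mathcal E(s_0)$. Since $F$ and $\lambda$ are bounded, we have $\|J\|^2+\|w\|^2\le C\mathcal D$. Together with (2.3), (2.4) and Theorem 2.2, this gives

$$
\|z\|\le C,\qquad\|\nabla_yz\|^2+\|z_t\|^2_{H^{-1}}\le C\mathcal D,\qquad\|\partial_1z\|^2\le C(1+\mathcal D). \tag{5.1}
$$

By (2.6), the quantity $\eta(t)=\int_{t-1}^t\mathcal D\,d\tau$ tends to zero. For each $t\ge1$, choose $t'\in(t-1,t)$ at which (5.1) holds and $\mathcal D(t')\le\eta(t)$. Then $\|z(t')\|_{H^1}\le C$ and

$$
\|z(t)-z(t')\|^2=2\int_{t'}^t\big\langle z_\tau,\,z(\tau)-z(t')\big\rangle\,d\tau\le C\eta(t)^{1/2}. \tag{5.2}
$$

It hence suffices to study the solution at the times $t'$.

(i) Write $p_*=2+4/(d-1)$. The Gagliardo–Nirenberg inequality on $Y=\mathbb R^{d-1}$ states that

$$
\|u\|_{L^{p_*}(Y)}^{p_*}\le C\|u\|_{L^2(Y)}^{4/(d-1)}\|\nabla_yu\|_{L^2(Y)}^2 .
$$

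At time $t'$ we have

$$
\sup_{x_1}\|z(x_1,\cdot)\|^2_{L^2(Y)}\le2\|z\|\,\|\partial_1z\|\le C.
$$

Integrating the Gagliardo–Nirenberg inequality over $x_1$ therefore yields $\|z(t')\|_{L^{p_*}}^{p_*}\le C\eta(t)$. Since $z$ is bounded, (5.2) shows that $z(t)\to0$ in $L^{p_*}$. Interpolation with the uniform $L^2$ and $L^\infty$ bounds gives all $2<p<\infty$.

(ii) Note that $|I_R|\to0$ as $R\to\infty$. Lemma 3.2(i) and Theorem 2.2 hence imply that $z(t)$ is bounded in $L^1$ and that

$$
\sup_{t\ge0}\int_{|x_1|>R}|z(t)|\to0\qquad\text{as }R\to\infty. \tag{5.3}
$$

Let $\chi\in C_c^\infty(\mathbb R)$ equal one near zero. The gradient of $\chi(x_1/R)$ has $L^2$ norm of order $R^{-1/2}$. Using this function as a test function and letting $R\to\infty$ shows that $\int z(t)$ is constant.

Pick any sequence $t_n\to\infty$. After passing to a subsequence, $z(t_n')$ converges weakly in $H^1$ and almost everywhere to some $z_*$. Since $J(t_n')\to0$ in $L^2$, the function $s_*=S+z_*$ satisfies

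$$
D(s_*)\nabla s_*+F(s_*)e_1=0 .
$$

Thus $s_*$ depends only on $x_1$ and solves the profile equation with values in $I$. It is either one of the constants $s_\pm$ or a translate $S(\cdot-b)$. The constants are excluded because $z_*\in L^2$.

By (5.2) and (5.3), we have $z(t_n)\to z_*$ in $L^1$. Conservation of mass gives

$$
\int(s_0-S)=\int z_*=b\,(s_--s_+)|Y|,
$$

so $b=a$. The limit does not depend on the sequence, which proves convergence in $L^1$. The remaining exponents follow because $s$ is bounded. ∎

*Proof of Theorem 2.4.* We may assume that $\mathcal M(s_0)<\infty$. For a non-characteristic front, the function $r\mapsto\int_{r_0}^rF^{-1}$ has only logarithmic singularities. Let $C_F$ be $\sqrt2$ times its norm in $L^2(I)$, so that $\sqrt2\,\|X\|_{L^2(I)}\le C_F\max D$. Applying Lemma 3.2(ii) twice, with Theorem 2.2 in between, we obtain

$$
\mathcal M\big(s(t)\big)^{1/2}\le\mathcal E(s_0)^{1/2}+\big(|Y|/2\big)^{1/2}\|X\|_{L^2(I)}\le\mathcal M(s_0)^{1/2}+\big(2|Y|\big)^{1/2}\|X\|_{L^2(I)}. \qquad ∎
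$$

*Proof of Theorem 2.5.* We may again assume that $\mathcal M(s_0)<\infty$. Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. In (2.7) we take $\psi=x_1\chi(|x_1|/R)$ in a channel and $\psi=x_1\chi(|x|/R)$ in the whole space. As $R\to\infty$, we have $\nabla\psi\to e_1$ pointwise and boundedly, while $|\Delta\psi|\le C/R$. By monotone convergence, $\int(s(t)-\bar s)\psi\to\mathcal M(s(t))$.

Since $\psi$ vanishes on $\{x_1=0\}$, we have $f(\bar s)\nabla\psi=\nabla(f(\bar s)\psi)$, which is orthogonal to $w$. We may therefore replace $f(s)$ by $f(s)-f(\bar s)$ in (2.7). In a channel we also have $\int\Psi(\bar s)\Delta\psi=|Y|\Psi(s_-)$. The functions $f(s)-f(\bar s)$, $F(s)$ and $\Psi(s)-\Psi(\bar s)$ are all bounded by $C|s-\bar s|$, which belongs to $L^1\cap L^2$. Letting $R\to\infty$ gives

$$
\mathcal M\big(s(t)\big)=\mathcal M(s_0)+\int_0^t\!\!\int\Big[\big(f(s)-f(\bar s)\big)w_1-F(s)\Big]d\tau+t\,|Y|\,\Psi(s_-).
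$$

The last term is absent if $D\equiv0$.

Since $g(\bar s)=0$, Darcy's law shows as in (4.7) that

$$
\int\big(f(s)-f(\bar s)\big)w_1=-\int\frac{\alpha|w|^2}{\lambda(s)}+\int g(s)w_1 .
$$

Finally, (2.2) implies $|gw_1|\le\kappa(F+\alpha|w|^2/\lambda)$, which proves the inequality. The uniqueness statement follows because $\mathcal M(s)=0$ only if $s=\bar s$. ∎

## 6. Examples

In this section we verify (HF) and (HS) in three situations. In each of them $D$ is arbitrary, subject to the assumptions of the theorem that is applied.

**Lemma 6.1 (weak fronts).** *Suppose that (Hf) holds in a neighbourhood of $s^*$, and that $(Uf+h)''(s^*)>0$ and $f'(s^*)q'(s^*)>0$. Then (HF) and (HS) hold for all $s_+<s_-$ sufficiently close to $s^*$.*

*Proof.* Write $\pi(s)=(s_--s)(s-s_+)$. Since $F(s_\pm)=0$ and $F''$ is negative and bounded away from zero, we have $F\ge c_0\pi$ for some $c_0>0$. As $s_\pm\to s^*$, we have $\alpha\to f'(s^*)/q'(s^*)>0$. Thus $g''$ stays bounded, and $g(s_\pm)=0$ gives $|g|\le C\pi$. It follows that

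$$
\frac{\lambda g^2}{4\alpha F}\le C(s_--s_+)^2 ,
$$

which is less than one for weak fronts. ∎

If $(Uf+h)''(s^*)<0$, the admissible weak fronts are increasing, and they are covered after replacing $s$ by $-s$. Without gravity and with $U,f'>0$, the condition $f'q'>0$ reads $\lambda'(s^*)<0$. This is Hagoort's criterion for weak fronts. If $\lambda'(s^*)>0$, then (1.3) predicts instability in wide channels.

For the remaining examples we recall how the coefficients arise [4]. Let $\lambda_w$ and $\lambda_o$ be the mobilities of the two fluids, and let $\rho_w$ and $\rho_o$ be their specific weights in the direction $e_1$. Then

$$
\lambda=\lambda_w+\lambda_o,\qquad f=\frac{\lambda_w}{\lambda},\qquad\varrho=f\rho_w+(1-f)\rho_o,\qquad h=\frac{\lambda_w\lambda_o}{\lambda}(\rho_w-\rho_o).
$$

**Lemma 6.2 (complementary permeabilities).** *Let $\lambda_w=k(s)/\mu_w$ and $\lambda_o=(1-k(s))/\mu_o$, where $k\in C^2([0,1];[0,1])$ is strictly increasing. Then (HS) holds for a front that satisfies (HF) if and only if*

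$$
\beta:=U(\mu_w-\mu_o)-(\rho_w-\rho_o)>0,
$$

*and in that case $\kappa=0$ is admissible. If $k(s)=s$ and $\beta>0$, then the pair $(s_-,s_+)=(1,0)$ satisfies (HF) and is non-characteristic.*

*Proof.* We have $1/\lambda=\mu_wf+\mu_o(1-f)$, so $q=\beta f+\text{const}$. Since $f$ is strictly increasing, $[f][q]>0$ if and only if $\beta>0$. In that case $\alpha=1/\beta$ and $g\equiv0$. For $k(s)=s$ and $I=[0,1]$, a direct computation gives

$$
F(s)=\frac{\beta\,s(1-s)}{\mu_w\mu_o\lambda(s)}. \qquad ∎
$$

The inequality $\beta>0$ is the Saffman–Taylor condition [21]. For linear permeabilities it thus implies the global stability of the full displacement front. In that case $I=[0,1]$, so our results cover every physically meaningful initial saturation of finite energy.

**Lemma 6.3 (quadratic permeabilities).** *Let $\lambda_w=s^2/\mu_w$ and $\lambda_o=(1-s)^2/\mu_o$, with $U>0$ and without gravity. Suppose that $M=\mu_o/\mu_w\le4/3$. Then (HF) and (HS) hold for $s_+=0$ and every $s_-\in(0,(1+M)^{-1/2}]$.*

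This is the entire range of admissible fronts that advance into $s=0$. It includes the characteristic front of Buckley and Leverett at the right endpoint.

*Proof.* The quotient $\lambda g^2/(\alpha F)$ is unchanged if $U$ or $\lambda$ is multiplied by a positive constant. Writing $n=1+M$ and $b=s_-$, we may therefore take

$$
U=1,\qquad\lambda(s)=ns^2-2s+1,\qquad f(s)=\frac{Ms^2}{\lambda(s)}.
$$

Then $c=Mb/\lambda(b)$. With $b'=1/(nb)\ge b$, we have

$$
F(s)=\frac{cn\,s(b-s)(b'-s)}{\lambda(s)},
$$

which gives (HF). Since $nb\le\sqrt n<2$, we also find

$$
\alpha=\frac{Mb}{2-nb}>0,\qquad g(s)=-\frac{2\alpha\,s(b-s)}{b\,\lambda(s)}.
$$

For $0<s<b$ we have $(b-s)/(b'-s)\le b/b'$, and hence

$$
\frac{\lambda g^2}{4\alpha F}=\frac{\alpha\,s(b-s)}{cn\,b^2(b'-s)}\le\frac{\alpha b}{c}=\frac{b\,\lambda(b)}{2-nb}.
$$

The right side is less than one if and only if

$$
P(b):=nb^3-2b^2+(n+1)b<2 .
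$$

The discriminant of $P'$ is negative, so $P$ is increasing. It thus suffices to consider $b=\xi:=n^{-1/2}$. There the inequality $P(\xi)<2$ is equivalent to

$$
2\xi^3-2\xi^2+2\xi-1>0 .
$$

This polynomial is increasing, and $M\le4/3$ gives $\xi\ge\sqrt{3/7}$. At $\xi=\sqrt{3/7}$ it equals $(20\xi-13)/7$, which is positive because $3/7>(13/20)^2$. ∎

## 7. Discussion

We have shown that planar fronts that satisfy (HS) attract all finite-energy solutions with values between their end states, in any dimension and in channels of any width. For weak fronts and for complementary permeabilities, (HS) agrees with the classical long-wave criterion. In these cases that criterion is therefore sufficient for global nonlinear stability.

In general (HS) is stronger than Hagoort's criterion, and we do not claim that it is necessary. For the characteristic front in Lemma 6.3, Hagoort's criterion holds for $M<3$. We have not decided the range $4/3<M<3$.

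The restriction $s\in I$ is preserved by the flow, but it is essential to our method, since the phase is not defined outside $I$. Our results consequently do not cover data that overshoot an end state, or fronts that are followed by a rarefaction wave. For the same reason, the convergence theorem for characteristic fronts concerns data that share the slowly decaying tail of the profile. Step-like data in channels are covered only by the bound in Theorem 2.5.

Finally, capillary diffusivities that vanish at an end state are allowed in Theorem 2.5, and the bound in Theorem 2.4 is uniform as $\min D\to0$. We have not proved convergence to the front in this degenerate case. Nor have we determined the rate of convergence, which (1.3) suggests is governed in the whole space by the Poisson kernel.
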